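# Short proofs in locally nonconical convexity

Claude

*Autonomous unpublished manuscript*

Keywords: convex set, locally nonconical, open map, continuous section, zonoid

2020 Mathematics Subject Classification 52A07, 52A20, 46A55

*Akemann, Shell, and Weaver proved that a closed convex set $Q$ in a Hilbert space is locally nonconical (LNC) exactly when every left Fredholm operator $T$ restricts to an open map of $Q$ onto $T(Q)$. We prove this directly from the definition, in any Banach space (Theorem 1). The hard direction is reduced to choosing the last point of a line segment and applying the LNC condition once. Their results on minimal norm sections and on linear images follow in a few lines (Corollaries 2 and 3), and the method works in every topological vector space (Theorem 4).*

*We also give a one-paragraph proof that compact LNC sets are finite-dimensional, with no assumption of local convexity (Theorem 5), and a shortened proof that zonoids are LNC (Theorem 7).*

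## 1. Introduction

Locally nonconical sets were studied by Shell [6] and by Akemann, Shell, and Weaver [1] in connection with continuous sections of linear maps. Throughout, scalars are real and every topological vector space (TVS) is Hausdorff.

**Definition.** A convex subset $Q$ of a TVS is *locally nonconical* (LNC) if, whenever $x, x' \in Q$ and $x_t \to x$ in $Q$, we have $x_t + (x'-x)/2 \in Q$ for all large $t$.

In other words, translation by $(x'-x)/2$ carries some relative neighborhood of $x$ into $Q$. In a normed space it is therefore enough to test sequences.

The central result of [1] characterizes LNC sets by the openness of restricted linear maps. It is proved there first for compact sets in $\mathbf R^n$ [1, Theorem 1] and then for closed sets in Hilbert space [1, Theorem 16]. The compact case is brief: one lifts a convergent sequence from $T(Q)$ to $Q$, extracts a limit, and slides the lifted points along their fibers. If $Q$ is unbounded, however, the lifts may run off to infinity. This is overcome in [1, Theorem 14 and Lemma 15] by showing that $Q$ is locally a cylinder near a relative interior point of a fiber, extending the cylinder by means of supporting half-spaces, and projecting orthogonally along it.

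We keep the sliding step of [1] and dispense with the rest. Instead of lifting a point $y$, we lift the last point of the segment $[0,y]$ which has a preimage in a fixed small ball of $Q$. These lifts are bounded by construction, and one slide shows that the point was not the last after all. Thus the general theorem costs no more than the compact case did, and the inner product plays no role. (An extension to uniformly convex spaces was predicted in [1, Section 4].)

The subject also has an older history. Brown's property (P) of a normed space [3] was extended to convex sets by Wegmann [7]; it is a condition of LNC type, with an unspecified positive constant in place of $1/2$. Reif [5] characterized property (P) for convex subsets of normed spaces by the relative openness of affine maps. For this reason we claim no novelty for the statement of Theorem 1. We have not had access to the proofs in [5], and our comparisons of method are with [1]. Related results for compact sets in $\mathbf R^n$ appear in Balashov's work on $P$-sets [2].

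Section 2 contains the complete proof of the main theorem. Sections 3 and 4 treat its extension to arbitrary TVSs and the two other principal results of [1]. No result of [1] is used in any proof.

## 2. Open maps and continuous sections

A bounded linear map $T: X \to Y$ between Banach spaces is *left Fredholm* if its range is closed and its kernel is finite-dimensional. We need one standard property of such maps:

$$\text{if $(x_i)$ is bounded and $(Tx_i)$ converges, then $(x_i)$ has a convergent subsequence.}\tag{1}$$

Indeed, the limit of $(Tx_i)$ has the form $Tz$, and the open mapping theorem gives $z_i \to z$ with $Tz_i = Tx_i$. Then $(x_i - z_i)$ is a bounded sequence in the finite-dimensional space $\ker T$. It follows from (1) that $T$ takes closed bounded sets to closed sets.

We also use the fact that open maps lift sequences. If $f = T|_Q: Q \to T(Q)$ is open and $y_i \to f(x)$ in $T(Q)$, then $\operatorname{dist}(x, f^{-1}(y_i)) \to 0$, so the $y_i$ have preimages in $Q$ which converge to $x$. We write $[v]$ for the span of a vector $v$.

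**Theorem 1.** *For a closed convex subset $Q$ of a Banach space $X$, the following are equivalent:*

*(i) $Q$ is LNC;*

*(ii) for every nonzero $v \in X$, the quotient map $T: X \to X/[v]$ restricts to an open map of $Q$ onto $T(Q)$;*

*(iii) every left Fredholm map $T$ from $X$ into a Banach space restricts to an open map of $Q$ onto $T(Q)$.*

*Proof.* (i) $\Rightarrow$ (iii). After a translation, it suffices to assume $0 \in Q$ and prove openness at $0$. So let $\epsilon > 0$ and $K = \{x \in Q: \|x\| \le \epsilon\}$, and suppose $T(K)$ is not a neighborhood of $0$ in $T(Q)$. Then there are $w_i \in Q$ such that $y_i = Tw_i \to 0$ and $y_i \notin T(K)$.

Since $T(K)$ is closed and contains $0$, there is a largest $s_i \in [0,1]$ with $s_iy_i \in T(K)$, and $s_i < 1$. Write $s_iy_i = Tx_i$ with $x_i \in K$. By (1) we may assume that $x_i \to x \in K$, and then $Tx = 0$. The points $u_i = x_i - x/2$ converge to $x/2$, and by LNC (with $x' = 0$) they eventually lie in $Q$. Fix $i$ with $u_i \in Q$ and $\|u_i\| < \epsilon$. For small $\lambda > 0$ the point $(1-\lambda)u_i + \lambda w_i$ then belongs to $K$. Its image is
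$$\bigl(s_i + \lambda(1-s_i)\bigr)y_i,$$
contrary to the maximality of $s_i$.

(iii) $\Rightarrow$ (ii). These quotient maps are left Fredholm.

(ii) $\Rightarrow$ (i). Let $x_i \to x$ in $Q$, let $x' \in Q$ be different from $x$, and apply (ii) with $v = x' - x$. Since $Tx_i \to Tx = Tx'$, we can lift $(Tx_i)$ to a sequence $x_i + a_iv \in Q$ which converges to $x'$. Then $a_iv \to v$, so eventually $a_i > 1/2$. For such $i$ the point $x_i + v/2$ lies between $x_i$ and $x_i + a_iv$, and hence in $Q$. ∎

Taking $X = \mathbf R^n$ gives [1, Theorem 1], because every linear map on $\mathbf R^n$ is left Fredholm and $\mathbf R^n/[v] \cong \mathbf R^{n-1}$. Taking $X$ to be a Hilbert space gives [1, Theorem 16], because $X/[v]$ is then also a Hilbert space.

The next two corollaries contain [1, Theorems 3 and 18] and [1, Theorem 25], respectively. In [1] their Hilbert space versions require further appeals to Lemma 15, but openness is enough.

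**Corollary 2.** *Let $Q$ be a closed LNC set in a strictly convex Banach space, let $T$ be left Fredholm, and put $f = T|_Q$. For $y \in T(Q)$ let $g(y)$ be the point of least norm in $f^{-1}(y)$. Then $g$ is a continuous right inverse of $f$.*

*Proof.* Each fiber is closed, convex, and finite-dimensional, so a point of least norm exists, and it is unique by strict convexity. Let $y_i \to y$ in $T(Q)$, and use Theorem 1 to find $w_i \in f^{-1}(y_i)$ with $w_i \to g(y)$. We have $\|g(y_i)\| \le \|w_i\|$. So by (1), every subsequence of $(g(y_i))$ has a further subsequence which converges to some $x \in f^{-1}(y)$ with $\|x\| \le \|g(y)\|$. Uniqueness forces $x = g(y)$. Thus $g(y_i) \to g(y)$. ∎

**Corollary 3.** *If $Q$ is a closed LNC set in a Banach space and $T$ is left Fredholm, then $T(Q)$ is LNC.*

*Proof.* Given $x, x' \in Q$, choose a neighborhood $U$ of $x$ in $Q$ with $U + (x'-x)/2 \subset Q$. By Theorem 1, $T(U)$ is a neighborhood of $Tx$ in $T(Q)$, and $T(U) + (Tx' - Tx)/2 \subset T(Q)$. ∎

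## 3. Closed LNC sets without a norm

The proof of Theorem 1 really needs a ball only in the kernel of $T$. Since every finite-dimensional subspace of a TVS is closed and carries its usual topology, such a ball is always available.

**Theorem 4.** *A closed convex subset $Q$ of a TVS $X$ is LNC if and only if, for every finite-dimensional subspace $N$, the quotient map $T: X \to X/N$ restricts to an open map of $Q$ onto $T(Q)$. It is enough to test one-dimensional $N$.*

*Proof.* Suppose $Q$ is LNC and $0 \in Q$, and let $W$ be a neighborhood of $0$ in $X$. Choose a neighborhood $V$ of $0$ with $V + V \subset W$, and a norm on $N$ whose closed unit ball $B$ lies in $V$. The set $Q + B$ is closed because $B$ is compact.

We claim that $Q + B$ is a neighborhood of $0$ in $Q + N$. Otherwise there is a net $z_t \to 0$ in $(Q+N) \setminus (Q+B)$. Let $s_t < 1$ be the largest number in $[0,1]$ with $s_tz_t \in Q + B$, and write $s_tz_t = x_t + b_t$ with $x_t \in Q$ and $b_t \in B$. Along a subnet, $b_t \to b \in B$, and so $x_t \to -b \in Q$. By LNC we can fix $t$ with $x_t + b/2 \in Q$ and $\|b_t - b/2\| < 1$. Write $z_t = w + n$ with $w \in Q$ and $n \in N$. For small $\lambda > 0$,
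$$(1-\lambda)s_tz_t + \lambda z_t = \bigl[(1-\lambda)(x_t + b/2) + \lambda w\bigr] + \bigl[(1-\lambda)(b_t - b/2) + \lambda n\bigr] \in Q + B.$$
This contradicts the choice of $s_t$ and proves the claim.

Now take an open neighborhood $V' \subset V$ of $0$ with $V' \cap (Q+N) \subset Q + B$. If $z \in V'$ and $Tz \in T(Q)$, then $z - c \in Q$ for some $c \in B$, and also $z - c \in W$. So $T(Q \cap W)$ contains $T(V') \cap T(Q)$, which is a neighborhood of $0$ in $T(Q)$. By translation, $T|_Q$ is open at every point.

For the converse, let $x_t \to x$ in $Q$, let $x' \in Q$ with $v = x' - x \neq 0$, and take $N = [v]$. Choose a neighborhood $V$ of $0$ such that $av \in V - V$ implies $|a| < 1/2$. For large $t$ we have $x_t \in x + V$ and, by openness, $x_t + a_tv \in Q \cap (x' + V)$ for some $a_t$. Subtracting gives $(a_t - 1)v \in V - V$. Hence $a_t > 1/2$, and $x_t + v/2 \in Q$ by convexity. ∎

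## 4. Compact LNC sets

**A. Infinite dimensions.** For locally convex spaces the following result is [1, Theorem 23]. The proof there passes to $Q - Q$, identifies this set with the unit ball of a dual Banach space, and applies Ramsey's theorem to a triangular system of vectors and functionals. A single discontinuous functional can replace all of this.

**Theorem 5.** *Every compact LNC set $Q$ in a TVS is finite-dimensional.*

*Proof.* Otherwise $Q$ contains a linearly independent sequence $(e_n)$, and there is a linear functional $\phi$ with $\phi(e_n) = n$ for all $n$. Although $\phi$ is discontinuous, it is continuous on every finite-dimensional subspace. So for each nonempty finite set $F \subset Q$ we can choose a point $x_F$ which maximizes $\phi$ on the compact set $Q \cap \operatorname{span} F$. Order the sets $F$ by inclusion; some subnet of $(x_F)$ converges to a point $x \in Q$. Choose $x' \in Q$ with $\phi(x') > \phi(x)$. As soon as $F$ contains $x$ and $x'$, the point $x_F + (x'-x)/2$ lies in $\operatorname{span} F$ and gives $\phi$ a larger value than $x_F$ does, so it is not in $Q$. This contradicts LNC. ∎

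Together, Theorems 4 and 5 remove local convexity from the openness assertion of [1, Corollary 24].

**Corollary 6.** *If $Q$ is an infinite-dimensional compact convex set in a TVS $X$, then for some nonzero $v$ the quotient map $T: X \to X/[v]$ does not restrict to an open map of $Q$ onto $T(Q)$.* ∎

**B. Zonoids.** By a zonoid we mean the range $Z$ of a nonatomic $\mathbf R^n$-valued measure. Write the measure as $g\,d\mu$, where $\mu$ is its total variation. Lyapunov's theorem (see [4]) states that $Z = T(P)$, where
$$P = \{u \in L^\infty(\mu): 0 \le u \le 1\}, \qquad Tu = \int ug\,d\mu.$$

The last result is [1, Corollary 34]. The idea of splitting the measure space comes from [1, Theorem 32 and Corollary 33], which treat a wider class of sets. For zonoids the splitting can be read off from two functions, and no description of the faces of $P$ is needed.

**Theorem 7.** *The zonoid $Z = T(P)$ is LNC.*

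*Proof.* If not, there are $z, z' \in Z$ and a net $z_t \to z$ in $Z$ such that $z_t + (z'-z)/2$ is never in $Z$. Write $z_t = Tu_t$ and $z' = Tu'$ with $u_t, u' \in P$. Along a subnet, $u_t \to u \in P$ weak*, and $Tu = z$. Put $h = (u + u')/2$ and $S = \{0 < h < 1\}$, and note that $u = u'$ off $S$. Define $T_Sw = \int_S wg\,d\mu$ for $w \in L^\infty(\mu)$, and let $E \subset \mathbf R^n$ be the range of $T_S$.

The point $T_Sh$ is interior to the convex set $T_S(P)$ relative to $E$. Otherwise some linear functional $\ell$ on $\mathbf R^n$, not zero on $E$, would attain its maximum over $T_S(P)$ at $T_Sh$. That is,
$$\int_S h\,(\ell \circ g)\,d\mu = \int_S (\ell \circ g)^+\,d\mu.$$
Since $0 < h < 1$ on $S$, this forces $\ell \circ g = 0$ almost everywhere on $S$, so $\ell$ vanishes on $E$ after all.

The points $T_S(u_t + (u'-u)/2)$ converge in $E$ to $T_Sh$. For large $t$ they therefore have the form $T_Sw_t$ with $w_t \in P$. The function which equals $w_t$ on $S$ and $u_t$ off $S$ belongs to $P$, and $T$ takes it to $z_t + (z'-z)/2$. This is a contradiction. ∎

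&nbsp;

[1] C. A. Akemann, G. C. Shell, and N. Weaver, Locally nonconical convexity, *J. Convex Anal.* **8** (2001), 87–108. Results are numbered as in arXiv:math/0005194.

[2] M. V. Balashov, On the $P$-property of compact convex sets, *Math. Notes* **71** (2002), 295–304.

[3] A. L. Brown, Best $n$-dimensional approximation to sets of functions, *Proc. London Math. Soc.* **14** (1964), 577–594.

[4] J. Lindenstrauss, A short proof of Liapounoff's convexity theorem, *J. Math. Mech.* **15** (1966), 971–972.

[5] J. Reif, (P)-sets, quasipolyhedra and stability, *Comment. Math. Univ. Carolin.* **20** (1979), 757–763.

[6] G. C. Shell, On the geometry of locally nonconical convex sets, *Geom. Dedicata* **75** (1999), 187–198.

[7] R. Wegmann, Some properties of the peak-set-mapping, *J. Approx. Theory* **8** (1973), 262–284.
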